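\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Es}{\mathbb{S}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Hyperbolic strange attractors are the rule\\ in nonholonomic rolling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time behaviour that an integrator has to reproduce when a
typical convex body rolls without slipping on a plane. For every non-spherical
inertia tensor, an open and dense set of shapes has a uniformly hyperbolic
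Smale--Williams attractor. A generic shape has such attractors of every degree
at arbitrarily small speeds. The same holds among homogeneous bodies, and the
condition on the inertia tensor is sharp. For all these bodies, no convergent
integrator without energy drift preserves a symplectic or a volume form.
\end{abstract}

\noindent{\small {\it Mathematics Subject Classification}. 37J60, 37D45, 70E18,
65P10.\\ {\it Keywords}. nonholonomic mechanics, rolling bodies, generic
dynamics, hyperbolic attractors, geometric integration.}

\section{Introduction}

A geometric integrator is meant to share the qualitative behaviour of the flow
that it approximates. In Hamiltonian mechanics this behaviour is governed by the
symplectic form, which in particular forbids attractors. McLachlan and Scovel
\cite{MS} asked what should replace symplectic integration when the constraints
are nonholonomic. Anahory Simoes, Marrero and Mart\'in de Diego \cite{AMM}
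constructed the object against which any answer has to be measured, the exact
discrete nonholonomic flow (see also \cite{MP}). One would now like to know how
this flow behaves, over long times, for a typical system. The usual test problems
say little about this, since they are integrable and reversible \cite{MV}.

We take up the question for the basic family of nonholonomic systems, that of
convex rigid bodies rolling under gravity on a horizontal plane. Balanced balls
and solids of revolution are integrable and have an invariant volume \cite{BM02}.
The rattleback, or Celtic stone, behaves differently. Markeev \cite{Mar} and
Pascal \cite{Pas} explained its spin reversals by averaging. Dullin and
Tsygvintsev \cite{DT} proved the analytic non-integrability of many ellipsoidal
rattlebacks. Strange attractors were found numerically, for particular stones and
energies, by Borisov and Mamaev \cite{BM03} and by Gonchenko, Gonchenko and
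Kazakov \cite{GGK}. These works do not decide whether such attractors are a
peculiarity of some stones or a property of nearly all bodies.

Our main result, Theorem \ref{main}, decides this in the topological sense.
Unless the inertia tensor is spherical, {\sl the shapes with a uniformly
hyperbolic strange attractor are open and dense among all smooth convex shapes of
positive curvature}. If the inertia tensor is spherical, no shape has one. Thus a
typical body moves chaotically for an open set of initial conditions. The
corresponding genericity theorems for convex billiards \cite{BFLS,Bessa} give
positive topological entropy, which may be carried by a set of measure zero.

The difficulty is that only the shape may be perturbed. It is one function of two
variables, the energy levels have dimension four, and the perturbation must be
small with all its derivatives. We show first that almost any body is a
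rattleback near a position of rest. Up to flat terms, its two steady rotations
are then joined by a heteroclinic cycle, along which it rocks alternately in its
two normal modes. We then corrugate the surface near the turning points of these
oscillations. By stationary phase, each corrugation passes one prescribed
harmonic of the phase from one mode to the other. Three corrugations suffice to
multiply the phase by an integer in each cycle and to contract the other two
directions.

Several ideas come from earlier work. The quadratic part of our normal form is
the averaged system of \cite{Mar,Pas}. Flat perturbations were used to create
homoclinic orbits near a degenerate equilibrium by Broer and Vegter \cite{BV}.
Solenoids that collapse onto an expanding circle map appear in Shil'nikov and
Turaev \cite{ST}. The multiplication of the phase between alternately excited
oscillators is due to Kuznetsov \cite{Kuz} and to Kuznetsov and Pikovsky
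\cite{KP}, who designed model equations for this purpose.

The paper is organized as follows. Section \ref{sec:roll} recalls the equations
and states the theorem. In Section \ref{sec:rest} we derive the normal form near
rest, and in Section \ref{sec:shape} we compute the effect of a corrugation.
Section \ref{sec:constr} contains the construction of the attractors. In Section
\ref{sec:int} we return to nonholonomic integrators.

All maps are smooth unless we say otherwise. We write $O(\eps^\infty)$ for a
quantity that is $O(\eps^l)$ for every $l$.

\section{Rolling bodies and their attractors}\label{sec:roll}

\subsection{Equations of motion}

Consider a rigid body bounded by a smooth convex surface of positive Gaussian
curvature. We take the mass and the acceleration of gravity equal to one, and
write all vectors in a body frame with origin at the centre of mass. Let $\I$ be
the inertia tensor, $\omega$ the angular velocity and $\gamma\in\Es^2$ the upward
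vertical. The shape is described by the height $U(\gamma)$ of the centre of mass
above the plane, so the {\sl space of shapes} is
\[
\mathcal S=\{U\in C^\infty(\Es^2)\ |\ U>0,\ \nabla^2U+U\,\Id>0\}.
\]
The point of contact is $r=-U\gamma-\nabla U$, and
$\dot r=-(\nabla^2U+U\,\Id)\dot\gamma$. The angular momentum about this point is
$M=K\omega$, where $K=\I+|r|^2\Id-r\otimes r$.

After reduction by the Euclidean motions of the plane, the Lagrange--d'Alembert
equations define a vector field $X$ on $\Es^2\times\R^3$ (see \cite{BM02}):
\begin{equation}\label{eq}
\dot\gamma=\gamma\times\omega,\qquad
\dot M=M\times\omega+\dot r\times(\omega\times r)+\gamma\times\nabla U .
\end{equation}
It conserves the energy $E=\frac12M\cdot\omega+U$ and is reversed by
$R(\gamma,M)=(\gamma,-M)$. Note that $X$ is a smooth function of $\gamma$, $M$,
$\I$ and the $2$-jet of $U$ at $\gamma$.

We consider two settings. In the first, $\I$ is a fixed positive definite tensor
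and $U$ ranges over $\mathcal S$. In the second, the body is homogeneous. Then
$U$ ranges over the closed subset $\mathcal H\subset\mathcal S$ of shapes with
centroid at the origin, and $\I$ is determined by $U$. Both are Baire spaces in
the $C^\infty$ topology.

\subsection{Solenoid attractors}

Fix an integer $d\ge2$. The {\sl solenoid} $\mathrm{Sol}_d$ is the space of
sequences $(\psi_n)_{n\in\mathbb Z}$ in $\R/2\pi\mathbb Z$ with
$\psi_{n+1}=d\psi_n$, equipped with the shift. On the solid torus
$\T=\R/2\pi\mathbb Z\times\{\zeta\in\mathbb C\ |\ |\zeta|\le2\}$ consider the map
\[
F_d(\varphi,\zeta)=(d\varphi,e^{\ii\varphi}).
\]
The following fact is standard (compare \cite{ST}).

\begin{lemma}\label{sol}
There is $\eta_d>0$ such that every embedding $F:\T\to\T$ with
$\|F-F_d\|_{C^1}<\eta_d$ maps $\T$ into its interior, the set
$\Lambda=\bigcap_{n\ge0}F^n(\T)$ is uniformly hyperbolic, and $F|_\Lambda$ is
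topologically conjugate to $\mathrm{Sol}_d$.
\end{lemma}

\begin{proof}
Write $F=F_d+(R_1,R_2)$, where the $R_j$ and their first derivatives are bounded
by a small $\eta$. The first claim is clear. Let $(v',\xi')$ be the image under
$DF$ of a vector $(v,\xi)$, and use the maximum norm. If $|\xi|\le|v|$, then
$|v'|\ge(d-2\eta)|v|$ and $|\xi'|\le(1+2\eta)|v|$. If $|v'|\le|\xi'|/2$, then
$|v|\le2\eta|\xi|$ and $|\xi'|\le4\eta|\xi|$. So the first cone is strictly
invariant and expanded under $DF$, and the second under $DF^{-1}$. This implies
hyperbolicity \cite[Section 6.4]{KH}.

If $(\varphi_n,\zeta_n)_{n\in\mathbb Z}$ is an orbit in $\Lambda$, then
$(\varphi_n)$ is an $\eta$-pseudo-orbit of $\varphi\mapsto d\varphi$. Hence there
is a unique $(\psi_n)\in\mathrm{Sol}_d$ with $|\varphi_n-\psi_n|\le\eta$, and it
depends continuously on the orbit. Conversely, given $(\psi_n)$, put
$\varphi_n=\psi_n+x_n$. The equations of an orbit become
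\[
x_n=\frac{x_{n+1}-R_1(\varphi_n,\zeta_n)}{d},\qquad
\zeta_{n+1}=e^{\ii\varphi_n}+R_2(\varphi_n,\zeta_n).
\]
The right-hand sides define a contraction of the set of sequences with
$|x_n|\le\eta$ and $|\zeta_n|\le2$, for the norm
$\sup_n\max(|x_n|,|\zeta_n|/2)$. So the map $\Lambda\to\mathrm{Sol}_d$ is a
bijection, and therefore a conjugacy.
\end{proof}

\begin{definition}\label{def:sol}
Suppose that a copy of $\T$ is embedded in an energy level of \eqref{eq},
transversally to $X$, and that its first return map is an embedding as in Lemma
\ref{sol}. The union of the trajectories through $\Lambda$ is called a
{\sl solenoid attractor of degree $d$}.
\end{definition}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $d\ge2$ and $m_0>0$. Consider the shapes for which \eqref{eq} has a solenoid
attractor of degree $d$ contained in $\{|M|<m_0\}$.
\begin{enumerate}
\item If $\I$ is not a multiple of the identity, these shapes form a $C^3$-open
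and $C^\infty$-dense subset of $\mathcal S$.
\item For homogeneous bodies, they form a $C^3$-open and $C^\infty$-dense subset
of $\mathcal H$.
\end{enumerate}
In both cases, a residual set of shapes has solenoid attractors of every degree
$d\geq 2$ on which $|M|$ is arbitrarily small.
\end{theorem}

\begin{remark}
The hypothesis on $\I$ cannot be removed. If $\I=k\,\Id$, then for every shape
\eqref{eq} preserves the volume $(k+|r|^2)^{-1/2}d\gamma\,dM$ (see
\cite{Yar,BM02}), and this excludes solenoid attractors.
\end{remark}

\begin{remark}
Each attractor persists over an interval of energies, so the basins fill an open
set of initial conditions. On each of these levels the flow has positive
topological entropy. By the theorem of Bowen and Ruelle \cite{BR}, the attractor
carries an invariant probability measure that gives the time averages of almost
every point of its basin. The image of the attractor under $R$ is a hyperbolic
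repeller. By openness, the shapes in 1 and 2 may be taken real analytic.
\end{remark}

\section{Motion near a position of rest}\label{sec:rest}

\subsection{The normal form}

Let $\gamma_0$ be a nondegenerate local minimum of $U$. Put $U_0=U(\gamma_0)$,
$K_0=K(\gamma_0)$ and $k=\gamma_0\cdot K_0\gamma_0$. On the plane
$\Pi=\gamma_0^\perp$ let $Jx=\gamma_0\times x$, and define positive symmetric
operators $A$ and $B$ by
\[
A=\nabla^2U(\gamma_0),\qquad B^{-1}p\cdot p=K_0^{-1}Jp\cdot Jp .
\]
Choose a basis $e_1,e_2$ of $\Pi$, orthonormal for $B$, with
$Ae_j=\nu_j^2Be_j$ and $0<\nu_1\le\nu_2$.

\begin{definition}
The minimum $\gamma_0$ is {\sl admissible} if $AB\ne BA$ and $\nu_2/\nu_1$ is
irrational.
\end{definition}

\begin{example}
Take an ellipsoid with three different semiaxes, centred at the centre of mass
and resting on its shortest axis. Suppose that this is a principal axis of
inertia, and that the other two moments are different. Then $AB\ne BA$ exactly
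when the horizontal axes of inertia are not those of the ellipsoid. This is the
usual model of the rattleback. In general we do not assume that $\gamma_0$ is a
principal axis.
\end{example}

Near $(\gamma_0,0)$ we use as coordinates the projection $x$ of $\gamma$ on
$\Pi$, the vertical momentum $M\cdot\gamma$, and
\[
p=J\big(M-k^{-1}(M\cdot\gamma_0)K_0\gamma_0\big)\in\Pi .
\]
The linearization of \eqref{eq} is $\dot x=B^{-1}p$, $\dot p=-Ax$, with
$M\cdot\gamma$ constant. Write $x=\xi_1e_1+\xi_2e_2$ and set
\begin{equation}\label{lin}
z_j=\nu_j\xi_j-\ii\,e_j\cdot p,\qquad w=\pm k^{-1/2}M\cdot\gamma,\qquad
u=(z_1,z_2,w).
\end{equation}
The sign will be chosen below. In these coordinates
$E=U_0+\frac12|u|^2+O(|u|^3)$ and $R(u)=(\bar z_1,\bar z_2,-w)$. The linear part
$\mathcal L$ of $X$ is $\dot z_j=\ii\nu_jz_j$, $\dot w=0$. The torus
$\mathbb T^2$ acts by rotating $z_1$ and $z_2$.

\begin{proposition}\label{nf}
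Let $\gamma_0$ be admissible. After a change of the coordinates $u$, tangent to
the identity, we have $E=U_0+\frac12|u|^2$, and $X$ differs by a field flat at
$0$ from the field $Z$ given by
\[
\dot z_j=(w\alpha_j+\ii\beta_j)z_j,\qquad
\dot w=-\alpha_1|z_1|^2-\alpha_2|z_2|^2 .
\]
Here $\alpha_j,\beta_j$ are real smooth functions of $(|z_1|^2,|z_2|^2,w^2)$, and
\[
\beta_j(0)=\nu_j,\quad \alpha_1(0)=\lambda_1>0,\quad \alpha_2(0)=-\lambda_2<0,
\quad \sigma:=\frac{\lambda_2}{\lambda_1}=\frac{\nu_2^2}{\nu_1^2}>1 .
\]
\end{proposition}

\begin{proof}
By the equivariant Morse lemma we may assume that $E=U_0+\frac12|u|^2$, with $R$
unchanged. Then every homogeneous term of $X$ is tangent to the spheres and is
reversed by $R$.

The flow of $\mathcal L$ is dense in $\mathbb T^2$. So $[\mathcal L,\cdot\,]$ is
invertible on the homogeneous polynomial fields of a given degree that are
tangent to the spheres and have zero $\mathbb T^2$-average. Its inverse takes
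fields reversed by $R$ to fields preserved by $R$. Using the time-one maps of
these fields, we replace each term of $X$ in turn by its average. These maps
preserve $|u|$ and commute with $R$. By Borel's theorem, their formal composition
is the Taylor series of a local diffeomorphism $\Phi$. Replacing $\Phi(u)$ by
$|u|\Phi(u)/|\Phi(u)|$, which differs from it by a flat map, we obtain one that
preserves $|u|$ exactly.

A $\mathbb T^2$-invariant formal field has the form $\dot z_j=P_jz_j$,
$\dot w=P_0$, where the $P_j$ are series in $|z_1|^2,|z_2|^2,w$. Reversibility
makes $\operatorname{Re}P_j$ odd and $\operatorname{Im}P_j$ even in $w$, for
$j=1,2$. Tangency to the spheres determines $P_0$. A second application of
Borel's theorem gives $Z$.

A change of coordinates tangent to the identity does not alter the average of the
quadratic part of $X$. We may therefore compute $\alpha_j(0)$ in the coordinates
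\eqref{lin}. From \eqref{eq},
\[
\frac{d}{dt}(M\cdot\gamma)=(\gamma\cdot\omega)(r\cdot\dot r)+U\,\dot r\cdot\omega
=U_0\,A\dot x\cdot J\dot x+O(|u|^3).
\]
Indeed, $r\cdot\dot r$ is of second order, while to first order
$\dot r=-(A+U_0)\dot x$ and the projection of $\omega$ on $\Pi$ is $-J\dot x$.
Since $\dot x=-\sum_j(\operatorname{Im}z_j)e_j$ to first order, the average of the
quadratic part is
\[
\tfrac12U_0\big(c_1\nu_1^2|z_1|^2+c_2\nu_2^2|z_2|^2\big),\qquad
c_j=Be_j\cdot Je_j .
\]
We have $c_1+c_2=\operatorname{tr}(BJB^{-1})=0$. If $c_1=0$, then $e_1$ is an
eigenvector of both $A$ and $B$, and these operators commute. So $c_1\ne0$. For
one choice of the sign in \eqref{lin} we obtain the statement, with
$\lambda_j=\frac12U_0k^{-1/2}|c_1|\nu_j^2$.
\end{proof}

\subsection{The cycle of spin reversals}

From now on $\gamma_0$ is admissible and we use the coordinates of Proposition
\ref{nf}. We rescale them, putting $X_\eps(u)=\eps^{-1}X(\eps u)$ and
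$Z_\eps(u)=\eps^{-1}Z(\eps u)$ for $|u|\le2$. The unit sphere $\Es^4$ then lies in
the level $E=U_0+\eps^2/2$. The field $Z_\eps$ is
\begin{equation}\label{Z}
\dot z_j=(\eps w\alpha_j+\ii\beta_j)z_j,\qquad
\dot w=-\eps(\alpha_1|z_1|^2+\alpha_2|z_2|^2),
\end{equation}
with $\alpha_j,\beta_j$ evaluated at $\eps^2(|z_1|^2,|z_2|^2,w^2)$. We denote its
flow by $\phi^t$, and the slow time by $\tau=\eps t$.

We have $Z_\eps=\mathcal L+O(\eps)$ and $X_\eps=Z_\eps+O(\eps^\infty)$ in every
$C^l$ norm, and the flow of $\mathcal L$ consists of rotations. Gronwall's
inequality in the rotating frame gives two facts.
\begin{itemize}
\item[(F1)] For $|t|\le C/\eps$, the derivatives of $\phi^t$ with respect to $u$
are bounded uniformly in $\eps$.
\item[(F2)] For $|t|\le C|\log\eps|/\eps$, they are bounded by powers of
$1/\eps$, and the flows of $X_\eps$ and $Z_\eps$ differ by $O(\eps^\infty)$ in
every $C^l$ norm.
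\end{itemize}

The poles $w=\pm1$ of $\Es^4$ are equilibria of \eqref{Z}. They are joined by the
invariant $2$-spheres $C_1=\{z_2=0\}$ and $C_2=\{z_1=0\}$. In the limit
$\eps\to0$, the motion on these spheres is
\begin{align*}
&w=-\tanh\lambda_1\tau,\quad |z_1|=\operatorname{sech}\lambda_1\tau
 &&\text{on }C_1,\\
&w=\tanh\lambda_2\tau,\quad |z_2|=\operatorname{sech}\lambda_2\tau
 &&\text{on }C_2 .
\end{align*}
Let $\Sigma_j$ be a small fixed neighbourhood of $C_j\cap\{w=0\}$ in
$\Es^4\cap\{w=0\}$. We use the coordinates $(\arg z_1,z_2)$ on $\Sigma_1$ and
$(\arg z_2,z_1)$ on $\Sigma_2$. On both sections $|\dot w|\ge c\eps$ for some
$c>0$.

\begin{lemma}\label{pass}
For $s$ large and $\eps$ small, the flow $\phi^t$ defines transition maps $L_1$
from $\Sigma_1$ to $\Sigma_2$ and $L_2$ from $\Sigma_2$ to $\Sigma_1$, of the form
\[
L_j(\varphi,e^{-s+\ii\psi})=
\big(\psi+\Theta_j(s),\ e^{-\Delta_j(s)+\ii(\varphi+\Xi_j(s))}\big).
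\]
The transition times are $O(s/\eps)$, and $\Theta_j',\Xi_j',\Delta_j'=O(1/\eps)$.
Moreover, up to errors $O(1+\eps^2s)$,
\[
\Delta_1=s/\sigma,\qquad \Delta_2=\sigma s,\qquad
\eps(\Theta_1-\Xi_1)=(\nu_2-\nu_1)s/\lambda_2 .
\]
The constants do not depend on $s$ or $\eps$.
\end{lemma}

\begin{proof}
We treat $L_1$. The proof for $L_2$ exchanges the indices and the sign of $w$.
Put $\ell_j=\log|z_j|$. Then
\[
\frac{d\ell_j}{d\tau}=w\alpha_j,\qquad
\frac{dw}{d\tau}=-\alpha_1e^{2\ell_1}-\alpha_2e^{2\ell_2},\qquad
\frac{d\arg z_j}{d\tau}=\frac{\beta_j}{\eps}.
\]
While $w<0$, the function $\ell_1$ decreases, $\ell_2$ increases, and
$d\ell_2/d\ell_1=-\sigma+O(\eps^2)$. For large $s$, the trajectory therefore
follows $C_1$ towards the pole $w=-1$, and then follows $C_2$ up to $\Sigma_2$.
The form of $L_1$ is due to the $\mathbb T^2$-symmetry.

Cut the trajectory at its two crossings of $w=-\frac12$, which are uniformly
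transversal in slow time. The first and last arcs take a bounded slow time. On
them the equations for $(\ell_1,\ell_2,w)$ have bounded derivatives.

On the middle arc substitute $w=-(1-q)^{1/2}$, where $q=e^{2\ell_1}+e^{2\ell_2}$.
The derivatives of $w\alpha_j$ and $\beta_j$ with respect to $(\ell_1,\ell_2)$ are
then $O(q)$. On this arc $\ell_j\le0$ and $|d\ell_j/d\tau|$ is bounded below, so
$\int q\,d\tau=O(1)$. Hence the solutions of the variational equation are
uniformly bounded. It follows that $\Delta_1$, the slow transition time $T$,
$\eps\Theta_1=\int\beta_2\,d\tau$ and $\eps\Xi_1=\int\beta_1\,d\tau$ have bounded
derivatives in $s$.

The same bound on $\int q\,d\tau$ gives $\int|w|\,d\tau=T+O(1)$. Integrating the
equations, we find
\begin{gather*}
s=(\lambda_2+O(\eps^2))T+O(1),\qquad \Delta_1=(\lambda_1+O(\eps^2))T+O(1),\\
\eps(\Theta_1-\Xi_1)=(\nu_2-\nu_1+O(\eps^2))T .
\end{gather*}
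The remaining claims follow.
\end{proof}

\section{Corrugations of the surface}\label{sec:shape}

Fix $\tau_0>0$ with $\operatorname{sech}\lambda_1\tau_0<1/5$, and put
$t_0=\tau_0/\eps$. Near $\gamma_0$ we use on $\Es^2$ the coordinates
$y_j=\nu_j\xi_j/\eps$. A function is called {\sl regular} if it is smooth in all
its variables, including $\eps$, up to $\eps=0$. As functions of the rescaled
variable $u$, the $y_j$ are regular and $y_j=\operatorname{Re}z_j+O(\eps)$. The
perturbations will be supported in
\[
D_1=\{|y-(\tfrac12,0)|<\tfrac1{20}\}\quad\text{and}\quad
D_2=\{|y-(0,\tfrac12)|<\tfrac1{20}\}.
\]
For small $\eps$, every point $u$ lying over $D_j$ has $|z_j|>2/5$.

When we perturb the shape we keep $\I$ fixed, and also the coordinates $u$ as
functions of $(\gamma,M)$. For $V\in C_c^\infty(D_1)$, let $Y_V$ be the derivative
at $\mu=0$ of the rescaled vector field of the shape $U+\mu V$. Define
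\[
\mathcal F_V=\int_{-t_0}^{t_0}(\phi^t)^*Y_V\,dt ,
\]
and let $f_V(\varphi)$ be the $z_2$-component of $\mathcal F_V$ at
$(e^{\ii\varphi},0,0)$. This Melnikov function is linear in $V$. For
$V\in C_c^\infty(D_2)$ we define $f_V$ in the same way, with the indices
exchanged.

\subsection{Selection of one harmonic}

\begin{proposition}\label{harm}
For $j=1,2$ and every integer $n\ge1$, there are functions
$V_j^n\in C_c^\infty(D_j)$ and real numbers $\theta_j^n$, depending on $\eps$,
such that in every $C^l$ norm
\[
\|V_j^n\|_{C^l(\Es^2)}=O(\eps^{2-2l}),\qquad
f_{V_j^n}(\varphi)=e^{\ii(n\varphi+\theta_j^n)}+O(\eps^\infty).
\]
\end{proposition}

\begin{proof}
We take $j=1$, the other case being the same. Let $\chi(y)$ be a cut-off function,
equal to $1$ at $(\frac12,0)$ and supported within a small distance $\eta$ of this
point. Put
\[
V=cV^++\bar cV^-,\qquad V^\pm=\eps^2y_2\,\chi(y)\,e^{\pm\ii\kappa y_1/\eps},\qquad
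\kappa=\frac{4|n\nu_1-\nu_2|}{\sqrt3\,\lambda_1}.
\]
The number $\eta$ will not depend on $\eps$, and $c\in\mathbb C$ will be bounded.
The estimate for $V$ is then clear.

\smallskip
{\it The field $Y_V$ on $C_1$.} The first variation of \eqref{eq} is
\begin{align*}
\delta\dot\gamma&=Q_1(V,\nabla V),\\
\delta\dot M&=\gamma\times\nabla V-(\nabla^2V\,\dot\gamma)\times(\omega\times r)
+Q_2(V,\nabla V).
\end{align*}
Here $Q_1$ and $Q_2$ are linear, with smooth coefficients homogeneous of degree
one and two in $M$. On $C_1$ the functions $y_2/\eps$ and $M/\eps$ are regular. So
there $V^\pm$, $\nabla V^\pm$ and $\nabla^2V^\pm$ are products of
$e^{\pm\ii\kappa y_1/\eps}$, a regular function, and $\eps^3$, $\eps$ and
$\eps^{-1}$ respectively. The rescaling divides the field by $\eps$. Hence, on
$C_1$, $Y_{V^\pm}$ is $e^{\pm\ii\kappa y_1/\eps}$ times a regular field.

We need the value of this regular field at $\eps=0$ and
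$\operatorname{Im}z_1=0$. The terms $Q_1$ and $Q_2$ do not contribute at $\eps=0$.
Neither does the term with $\nabla^2V$, because $\dot\gamma/\eps$ tends to
$-(\operatorname{Im}z_1)e_1$. The remaining term gives $\delta\dot p=-\nabla V$ to
leading order. By \eqref{lin}, the $z_2$-component of the regular field at these
points is $\ii\nu_2\chi(\operatorname{Re}z_1,0)$.

\smallskip
{\it The Fourier coefficients of $f_V$.} Along $\phi^t(e^{\ii\varphi},0,0)$ we
have
\[
\theta:=\arg z_1=\varphi+\nu_1\tau/\eps+\vartheta(\tau,\eps),\qquad
|z_1|=\rho(\tau)+O(\eps),
\]
where $\rho(\tau)=\operatorname{sech}\lambda_1\tau$. The functions $\vartheta$,
$|z_1|$ and $w$ are regular and do not depend on $\varphi$. Since $z_2=0$ on this
trajectory, pulling back by $\phi^t$ multiplies the $z_2$-component of a vector by
\[
\exp\Big(-\int_0^t(\eps w\alpha_2+\ii\beta_2)\,dt\Big).
\]
This factor is $e^{-\ii\nu_2\tau/\eps}$ times a nowhere vanishing regular
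function. Changing variables from $(t,\varphi)$ to $(\tau,\theta)$, we find that
the $m$-th Fourier coefficient of $f_V$ is $cH_m^++\bar cH_m^-$, where
\begin{gather*}
H_m^\pm=\frac1{2\pi\eps}\iint e^{\ii\Psi_m^\pm/\eps}\,
e^{\ii m(\vartheta-\theta)}\,g_\pm(\tau,\theta,\eps)\,d\theta\,d\tau,\\
\Psi_m^\pm=(m\nu_1-\nu_2)\tau\pm\kappa\rho(\tau)\cos\theta .
\end{gather*}
The amplitudes $g_\pm$ are regular and independent of $m$. They include the
regular factor $e^{\pm\ii\kappa(y_1-\rho\cos\theta)/\eps}$. They are supported in
$|\rho\cos\theta-\frac12|\le2\eta$, which lies inside $|\tau|<\tau_0$. By the first
step, $g_\pm(\tau,0,0)\ne0$ when $\rho(\tau)=\frac12$.

\smallskip
{\it Critical points.} A critical point of $\Psi_m^\pm$ in this support satisfies
\[
\theta=0,\qquad |\rho-\tfrac12|\le2\eta,\qquad
|m\nu_1-\nu_2|=\kappa|\rho'|=\kappa\lambda_1\rho\sqrt{1-\rho^2}.
\]
Because $\nu_2/\nu_1$ is irrational, the numbers $|m\nu_1-\nu_2|$,
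$m\in\mathbb Z$, are positive and distinct. They tend to infinity with $|m|$. By
the choice of $\kappa$, the last equation holds for $m=n$ at $\rho=\frac12$. So,
for small $\eta$, there is no critical point when $m\ne n$.

Integration by parts gives $H_m^\pm=O(\eps^\infty)$ for each fixed $m\ne n$. For
$|m|$ larger than a constant, the $\tau$-derivative of
$\Psi_m^\pm/\eps+m\vartheta$ has modulus at least $\nu_1|m|/(2\eps)$, and its
higher $\tau$-derivatives are $O(|m|/\eps)$. Integration by parts in $\tau$ then
gives $H_m^\pm=O((\eps/|m|)^l)$ for every $l$, uniformly in $m$. Thus the harmonics
with $m\neq n$ add up to $O(\eps^\infty)$ in every $C^l$ norm.

Each of $\Psi_n^+$ and $\Psi_n^-$ has exactly one critical point in the support.
There $\rho=\frac12$ and $\rho''=\lambda_1^2/4$, so the Hessian
$\pm\kappa\operatorname{diag}(\rho'',-\rho)$ is nondegenerate. By the stationary
phase formula in two variables \cite[Theorem 7.7.5]{Hor}, $|H_n^\pm|$ converges to
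the value of $|g_\pm|\,|\det\operatorname{Hess}\Psi_n^\pm|^{-1/2}$ at that point,
which is positive. By the parallelogram identity, one of $c=1$ and $c=\ii$ gives
$|cH_n^++\bar cH_n^-|\ge|H_n^+|$. Multiplying this $c$ by a bounded positive
number, we make the modulus equal to $1$.
\end{proof}

\subsection{Passage through a corrugation}

Let $V=V_j^1+\varrho V_j^d$ with $0\le\varrho\le1$, and let $\tilde\phi^t$ be the
rescaled flow of the shape $U+\mu V$. For $u\in\Sigma_j$ close to $C_j$, consider
\[
v(u)=\phi^{-t_0}\circ\tilde\phi^{2t_0}\circ\phi^{-t_0}(u).
\]
Let $G_j(u)$ be the nearby point at which the $\phi^t$-trajectory of $v(u)$ meets
$\Sigma_j$.

\begin{lemma}\label{kick}
There is an exponent $N_0$ with the following property. Suppose that
$\eps^C\le\mu\le\eps^{N_0+1}$ for some constant $C$. Write the points of $\Sigma_j$
as $(\varphi,\mu\zeta)$. Then $G_j$ is defined for $|\zeta|\le2$ and, in the $C^1$
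norm of the variables $(\varphi,\zeta)$,
\[
G_j(\varphi,\zeta)=\big(\varphi,\ \zeta+e^{\ii(\varphi+\theta_j^1)}
+\varrho\,e^{\ii(d\varphi+\theta_j^d)}\big)+O(\mu\eps^{-N_0}).
\]
The exponent $N_0$ does not depend on $C$.
\end{lemma}

\begin{proof}
Take $j=1$. In this proof $\eps^{-*}$ denotes a power of $1/\eps$ that does not
depend on $C$. The field \eqref{eq} is a smooth function of the $2$-jet of the
shape, and $\|V\|_{C^4}=O(\eps^{-6})$. Hence $Y_V=O(\eps^{-*})$ in $C^2$, and the
perturbed field is, in $C^2$,
\[
Z_\eps+\mu Y_V+O(\mu^2\eps^{-*})+O(\eps^\infty).
\]
Since $\mu\ge\eps^C$, the last term can be absorbed in the previous one.

The curve $\phi^{-t}\tilde\phi^{t+t_0}\phi^{-t_0}(u)$, $|t|\le t_0$, joins $u$ to
$v(u)$. It is an integral curve of the pullback by $\phi^t$ of the difference
between the perturbed field and $Z_\eps$. By (F1) and Gronwall's inequality,
\[
v(u)=u+\mu\mathcal F_V(u)+O(\mu^2\eps^{-*})\ \text{ in }C^1,\qquad
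\|\mathcal F_V\|_{C^2}=O(\eps^{-*}).
\]
At both ends of the perturbed trajectory $|z_1|<1/4$, so $V$ vanishes near them.
Conservation of the perturbed energy then gives $v(u)\in\Es^4$.

At $u=(\varphi,\mu\zeta)$, the $z_2$-component of $\mathcal F_V$ is
$f_V(\varphi)+O(\mu\eps^{-*})$ in $C^1$. So the $z_2$-coordinate of $v(u)$ is
$\mu[\zeta+f_V(\varphi)+O(\mu\eps^{-*})]$, and its other coordinates differ from
those of $u$ by $O(\mu\eps^{-*})$. As $|\dot w|\ge c\eps$, the flow $\phi^t$ takes
$v(u)$ to $\Sigma_1$ in a time that is $O(\mu\eps^{-*})$ in $C^1$. This changes
$\varphi$ by $O(\mu\eps^{-*})$ and multiplies $z_2$ by $1+O(\mu\eps^{-*})$.
Proposition \ref{harm} completes the proof.
\end{proof}

\section{Construction of the attractors}\label{sec:constr}

\subsection{The return map}

\begin{proposition}\label{constr}
Let $\gamma_0$ be an admissible minimum for $(U,\I)$, and let $d,l\ge2$. For all
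small $\eps$ there is a function $V_\eps$, supported within $O(\eps)$ of
$\gamma_0$, such that $(U+V_\eps,\I)$ has a solenoid attractor of degree $d$. Its
solid torus, with all the forward trajectories from it, lies within $O(\eps)$ of
$(\gamma_0,0)$. Moreover $\|V_\eps\|_{C^l}\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
{\it Choice of the amplitudes.} Fix $N$ so large that
\begin{equation}\label{N}
\frac N\sigma>2l,\qquad \frac N{2\sigma}>N_0+1,\qquad
\frac{N(\sigma-1)}{2\sigma}>2 .
\end{equation}
This is possible because $\sigma>1$. By Lemma \ref{pass}, the continuous function
$\Theta_1-\Xi_1$ varies by more than $2\pi$ on $[N|\log\eps|,2N|\log\eps|]$. Choose
$s$ in this interval with
\begin{equation}\label{phase}
\Theta_1(s)+\theta_1^1+\theta_2^1=\Xi_1(s)+\pi\pmod{2\pi}.
\end{equation}
Put
\[
a=e^{-s},\qquad b=e^{-\Delta_1(s)},\qquad a'=e^{-\Delta_2(3\Delta_1(s)/2)}.
\]
By Lemma \ref{pass}, $a$ is comparable to $b^\sigma$ and $a'$ to $b^{3\sigma/2}$.
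In particular $b=O(\eps^{N/\sigma})$, and $a,b,a'$ are bounded below by a fixed
power of $\eps$. Define
\[
V_\eps=aV_1^1+b\,(V_2^1+b^{1/2}V_2^d).
\]
By \eqref{N} and Proposition \ref{harm}, $\|V_\eps\|_{C^l}\to0$. In particular
$U+V_\eps\in\mathcal S$. We identify $\T$ with
$\{(\varphi,a'\zeta)\in\Sigma_1\ |\ |\zeta|\le2\}$.

\smallskip
{\it The composition $L_2\circ G_2\circ L_1\circ G_1$.} All the errors below are
measured in the $C^1$ norm of the initial variables $(\varphi,\zeta)\in\T$. The
numbers $\kappa_1,\dots,\kappa_4$ are real and independent of $(\varphi,\zeta)$.

Apply Lemma \ref{kick} with $\mu=a$ and $\varrho=0$. Both $a'/a$ and
$a\eps^{-N_0}$ are $O(b^{\sigma/2})$. So $G_1$ sends $(\varphi,a'\zeta)$ to
\[
\big(\varphi+O(b^{\sigma/2}),\ a\,e^{\ii(\varphi+\theta_1^1)}[1+O(b^{\sigma/2})]\big).
\]
Put $r_1=b^{\sigma/2}/\eps$. By Lemma \ref{pass}, $L_1$ sends this point to
\[
\big(\varphi+\theta_1^1+\Theta_1(s)+O(r_1),\ \
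b\,[e^{\ii(\varphi+\Xi_1(s))}+O(r_1)]\big).
\]
Next apply Lemma \ref{kick} with $\mu=b$ and $\varrho=b^{1/2}$. The new value of
$z_1/b$ is
\[
e^{\ii(\varphi+\Xi_1(s))}+e^{\ii(\varphi+\theta_1^1+\Theta_1(s)+\theta_2^1)}
+b^{1/2}e^{\ii(d\varphi+\kappa_1)}+O(r_1+b\eps^{-N_0}).
\]
The first two terms cancel by \eqref{phase}. Hence the image under $G_2$ is
\[
\big(\varphi+\kappa_2+O(r_2),\ b^{3/2}e^{\ii(d\varphi+\kappa_1)}[1+O(r_2)]\big),
\qquad r_2=\frac{b^{(\sigma-1)/2}}{\eps}+\frac{b^{1/2}}{\eps^{N_0}} .
\]
Finally, by Lemma \ref{pass} and the definition of $a'$, the map $L_2$ sends this
point to
\[
\big(d\varphi+\kappa_3+O(r_2/\eps),\ \
a'[e^{\ii(\varphi+\kappa_4)}+O(r_2/\eps)]\big).
\]
By \eqref{N}, $r_2/\eps\to0$. A translation of $\varphi$ and a rotation of $\zeta$
remove $\kappa_3$ and $\kappa_4$. In the resulting coordinates, the composition
converges to $F_d$ in $C^1$.

\smallskip
{\it The true return map.} Consider the flow of the shape $U+V_\eps$, and
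parametrize the sections $\phi^{-t_0}(\Sigma_j)$ by $\Sigma_j$. A trajectory
starting on $\phi^{-t_0}(\T)$ stays close to $C_1$ for the time $2t_0$. During this
time it meets only the perturbation in $D_1$. It ends on the $\phi^t$-trajectory
of the point given by $G_1$.

Along a transition of Lemma \ref{pass}, $|z_1|$ and $|z_2|$ are monotone. By the
choice of $\tau_0$, both are less than $1/4$ from the time $t_0$ after the
departure until the time $t_0$ before the arrival. On this stretch the perturbed
field equals $X_\eps$. The stretch lasts a time $O(|\log\eps|/\eps)$, and the next
section is crossed with normal speed at least $c\eps$. By (F2), the true passage
to $\phi^{-t_0}(\Sigma_2)$ is $L_1\circ G_1+O(\eps^\infty)$ in $C^1$. In the same
way, the passage back is $L_2\circ G_2+O(\eps^\infty)$. These errors are absorbed
in those of the previous step, since $a,b,a'$ are bounded below by a power of
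$\eps$.

The points of $\phi^{-t_0}(\T)$ have $w>0$, and $|z_1|$ close to
$\operatorname{sech}\lambda_1\tau_0$. A trajectory is near them only at the
beginning and at the end of its circuit, and there it moves transversally to the
section. So we have computed the first return map, which is an embedding. It
converges to $F_d$ in $C^1$, and Definition \ref{def:sol} is satisfied for small
$\eps$. The whole circuit lies in $|u|\le2$, which is within $O(\eps)$ of
$(\gamma_0,0)$ in the original variables.
\end{proof}

On the attractor the spin of the body changes sign twice in each circuit. The
phase of the rocking motion is multiplied by $d$ from one circuit to the next.

\subsection{Proof of Theorem \ref{main}}

{\it Openness.} A $C^3$-small change of $U$, together with a small change of $\I$,
is a $C^1$-small change of $X$ and a $C^2$-small change of $E$ on compact sets. The
critical points of $E$ are equilibria, so $E$ is regular along the trajectories in
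Definition \ref{def:sol}. The solid torus and its first return map therefore
persist, and the return map varies continuously in $C^1$. The inclusion of the
attractor in $\{|M|<m_0\}$ also persists, since it holds for the circuits starting
in $F^n(\T)$ when $n$ is large.

\smallskip
{\it Density for fixed $\I$.} Let $\gamma_0$ be any minimum of $U$, and let
$\mathcal O$ be any neighbourhood of it. We make three arbitrarily small
perturbations supported in $\mathcal O$.

First we add a cut-off positive multiple of $|x|^2$, which makes the minimum
nondegenerate.

Second, we make $B$ non-scalar. Let $P$ be the orthogonal projection on $\Pi$.
Then $K_0=\I+U_0^2P$, and the formula for the Schur complement gives, on $\Pi$,
\[
(PK_0^{-1}P)^{-1}=(P\,\I^{-1}P)^{-1}+U_0^2\,\Id .
\]
So $B$ is scalar exactly when $\Pi$ cuts the ellipsoid $\I^{-1}v\cdot v=1$ in a
circle. As $\I$ is not scalar, at most two planes through the origin do so. Adding
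a small cut-off linear function of $x$, we move the minimum away from their
normals.

Third, we add a function vanishing to first order at the new minimum. This leaves
$B$ unchanged and changes $A$ by any small amount. Since $B$ is not scalar, the
operators $A$ with $AB\ne BA$ and $\nu_2/\nu_1$ irrational are dense. So the
minimum can be made admissible.

Proposition \ref{constr} now applies. As $l$ is arbitrary, this proves 1. Observe
that the total perturbation is supported in $\mathcal O$, and that the trajectories
in Definition \ref{def:sol} stay over $\mathcal O$.

\smallskip
{\it Density for homogeneous bodies.} After a small perturbation and a translation
we may assume that the body is not an ellipsoid. After a small linear stretching,
we may also assume that $\I$ is not scalar. Let $\gamma_0$ be a minimum of $U$.

The volume, the centroid and $\I$ are determined by the integrals over the body of
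the ten monomials $Q$ of degree at most two. These integrals are smooth functions
of $U$ in the $C^2$ topology. Their derivatives in the direction $W$ are
\[
\int_{\Es^2}W(\gamma)\,Q(r(\gamma))\,\det(\nabla^2U+U\,\Id)\,d\gamma .
\]
No nonzero polynomial of degree at most two vanishes on the surface. So these ten
functionals are linearly independent on
$C_c^\infty(\Es^2\setminus\{\gamma_0\})$. Choose $W_1,\dots,W_{10}$ in this space
dual to them, and a neighbourhood $\mathcal O$ of $\gamma_0$ disjoint from their
supports.

By the implicit function theorem, for every $C^2$-small $V$ there are numbers
$t_i(V)$, tending to zero with $V$, such that $U+V+\sum_it_iW_i$ has the same ten
integrals as $U$. This shape belongs to $\mathcal H$ and has inertia tensor $\I$.
Take for $V$ the perturbation supported in $\mathcal O$ given by the previous step.
The functions $W_i$ do not change the equations over $\mathcal O$, so the attractor
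is still present. This proves 2.

The last assertion follows by intersecting over $d\ge2$ and $m_0=1/n$. \qed

\section{Consequences for nonholonomic integrators}\label{sec:int}

The exact discrete flow of \cite{AMM} is conjugate, through the nonholonomic
exponential map, to the time-$h$ map of the continuous system. After reduction,
the sets in Theorem \ref{main} are therefore attracting sets of this discrete flow
within its energy levels. We now show that they also restrict what an approximate
discrete flow can preserve.

Let $\mathcal P$ be either $\Es^2\times\R^3$, or the six-dimensional space
$SO(3)\times\R^3$ obtained by reducing only the translations. The second is a
circle bundle over the first. Fix an energy $E_0$, and let
$\Psi_h:\{E\le E_0+1\}\to\mathcal P$ be a family of embeddings. We call it
{\sl convergent} if its iterates tend to the flow as $h\to0$, uniformly on bounded
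time intervals. We say that it has {\sl no energy drift} if
\[
\sup_{n\ge0}|E(\Psi_h^n(x))-E(x)|\longrightarrow0\quad\text{as }h\to0 .
\]
Both limits are required to be uniform on $\{E\le E_0+\frac12\}$.

\begin{proposition}
Suppose that the body has a solenoid attractor of energy $E_0$, and that $\Psi_h$
is convergent and has no energy drift. Then, for every small $h$, the map $\Psi_h$
preserves no volume form and no symplectic form, even one that depends on $h$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the attractor, or its preimage in $SO(3)\times\R^3$. Within the
energy level, choose a compact subset $\mathcal N$ of the basin whose interior
contains $\mathcal A$ and a closed ball $\mathcal B$ disjoint from $\mathcal A$.
Near $\mathcal N$, identify $\mathcal P$ with the product of the level and an
interval of energies.

The set $\mathcal N$ is attracted uniformly to $\mathcal A$. So there is $T$ such
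that, for all times in $[T,T+1]$, the flow takes $\mathcal N$ into a compact subset
of $\operatorname{int}\mathcal N\setminus\mathcal B$. Put $n=\lceil T/h\rceil$. By
continuity and convergence, there is a compact interval $\mathcal J$ around $E_0$
such that, for small $h$, the first component of
$\Psi_h^n(\mathcal N\times\mathcal J)$ lies in $\mathcal N\setminus\mathcal B$.

Let $\mathcal J'$ be a compact interval around $E_0$ in the interior of
$\mathcal J$, and put $\mathcal W=\mathcal B\times\mathcal J'$. For small $h$, all
the iterates of $\mathcal W$ have energy in $\mathcal J$. By induction,
$\Psi_h^{mn}(\mathcal W)\subset(\mathcal N\setminus\mathcal B)\times\mathcal J$ for
every $m\ge1$. Since $\Psi_h$ is injective, the sets $\Psi_h^{mn}(\mathcal W)$,
$m\ge0$, are pairwise disjoint. They lie in one compact set, so they cannot all
have the same positive volume. An invariant symplectic form would give an
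invariant volume form.
\end{proof}

\section{Conclusion and future work}

We have shown that a typical convex body rolling on a plane has hyperbolic strange
attractors precisely when its inertia tensor is not spherical. They occur in the
slow rocking and spinning motions near rest. For these bodies an integrator cannot
keep the energy error small for all time and also preserve a symplectic or a volume
form. This limits the possible answers to the question of McLachlan and Scovel,
although it does not single out a class of methods.

The genericity in Theorem \ref{main} is topological. The theorem does not decide the
case of a prescribed body, such as an ellipsoid. The trapping regions that we
construct are very thin, and we do not claim that our attractors are those computed
in \cite{BM03,GGK}. It would be interesting to know whether density also holds in
the real analytic topology, and whether a similar statement is true for
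nonholonomic systems with more degrees of freedom.

\end{document}
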